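\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.9cm]{geometry}
\usepackage{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\kb}{\bar{k}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[Intersections that do not split]{Intersections of large multiplicity that do not split into rational points}
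\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field, an isolated intersection point of multiplicity $\mu$ can be deformed into $\mu$ distinct points. We show that over most fields, a large multiplicity does not provide a large number of rational points. Let $k$ be an infinite field of characteristic not 2 that is neither separably closed nor real closed. In a fixed dimension, we construct rational intersection points of arbitrarily large multiplicity whose deformations have a uniformly bounded number of rational points. Enriched counts in the Grothendieck--Witt group do not detect this obstruction. Over any field with a separable cubic extension, we obtain the analogous result for critical points of functions of three variables.
\end{abstract}

\maketitle

\section{Introduction}
Suppose that $n$ hypersurfaces $f=(f_1,\ldots,f_n)$ in $\mb{A}^n_k$ have an isolated intersection point at the origin, with multiplicity $\mu(f)$. We ask into how many \emph{rational} points this intersection can be deformed.

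The geometric answer is classical. A deformation $F$ of $f$ over $k[[t]]$ has $\mu(f)$ zeros specializing to the origin, counted with multiplicity. Work of Kass and Wickelgren~\cite{KW19} and of Pauli and Wickelgren~\cite{PW21} refines this count. If $\Char k\neq2$ and these zeros are transverse, with Jacobian determinants $J(z)$, then
\begin{equation}\label{eq:conservation}
\sum_{\text{closed points }z}\Tr_{k((t))(z)/k((t))}\langle J(z)\rangle=\deg^{\mb{A}^1}_0f\qquad\text{in }\GW(k((t))).
\end{equation}
This identity gives a geometric meaning to non-transverse points in enriched counts, such as McKean's version of B\'ezout's Theorem~\cite{McK21}. McKean analyzes non-transverse points of plane curves, treats the real case by perturbation, and leaves higher dimensions open.

Equation~\ref{eq:conservation} restricts the arithmetic of the zeros of $F$. However, every quadratic form can be diagonalized, so the equation is always compatible with all $\mu(f)$ zeros being rational. Our main result shows that the truth can be very far from this.

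To each zero $z$ of a deformation we attach a finite extension $\kappa(z)$ of $k$, the residue field of its field of definition. Given a finite separable extension $K/k$, we say that $z$ \emph{avoids} $K$ if $\kappa(z)\otimes_kK$ is a field. Rational zeros avoid every $K$. Deformations may be taken over any complete discrete valuation ring with residue field $k$ (see Section~\ref{sec:notation}).

\begin{thm}\label{thm:main}
Let $k$ be an infinite field with $\Char k\neq 2$. Let $K/k$ be a separable extension of degree $r\geq70$, and let $n=r-5$. There is an $n$-tuple $Q$ of quadratic forms in $n$ variables over $k$ with the following properties.
\begin{enumerate}[(a)]
\item For each $D\geq3$, there is an $n$-tuple $h$ of forms of degree $D$ over $k$ such that $D\leq\mu(Q+h)<\infty$.
\item If $f=Q+(\text{terms of order at least }3)$, then every deformation of $f$ has at most $2^n$ zeros that avoid $K$.
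\end{enumerate}
\end{thm}

By the Artin--Schreier theorem, a field whose finite separable extensions have bounded degree is separably closed or real closed. We thus obtain the following.

\begin{cor}\label{cor:main}
Let $k$ be an infinite field with $\Char k\neq2$ that is neither separably closed nor real closed. Then there is an $n$, and there are isolated intersections at the origin of $\mb{A}^n_k$ of arbitrarily large multiplicity, none of whose deformations has more than $2^n$ rational zeros.
\end{cor}

One of the original uses of the local $\mb{A}^1$-degree is to constrain the nodes into which a singularity can bifurcate~\cite{KW19}. In that problem one deforms a function and considers its critical points. Here the same phenomenon occurs in three variables, in any characteristic.

\begin{thm}\label{thm:sing}
Let $k$ be any field with a separable cubic extension $K$. Regard the norm $N$ of $K/k$ as a cubic form in three variables, and let $\ell$ be a non-zero linear form over $k$. If $D\geq4$ is invertible in $k$, then $\Phi=N+\ell^D$ has an isolated critical point at the origin with Milnor number at least $D-1$. Every deformation of $\Phi$ has at most $8$ critical points that avoid $K$, and hence at most $8$ rational critical points.
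\end{thm}

Neither result has an analog in low dimensions.

\begin{thm}\label{thm:low}
Fix a field $k$ and an integer $M\geq 2$. Every isolated intersection at the origin of $\mb{A}^n_k$ with $n\leq3$ and with sufficiently large multiplicity has a deformation over $k[[t]]$ with at least $M$ rational zeros. If $\Char k=0$, the same holds for critical points of functions of two variables.
\end{thm}

The dimension in Theorem~\ref{thm:sing} is therefore optimal in characteristic 0. We do not determine the least dimension in Corollary~\ref{cor:main}; over $\mb{Q}$ it lies between $4$ and $65$. We also do not settle the case of real closed fields.

Our approach is to choose $Q$ so that its zero locus is a union of $r$ conjugate lines. The large multiplicity of $Q+h$ comes from these lines, and zeros close to them cannot be rational. A rescaling argument shows that B\'ezout's Theorem for quadrics bounds the remaining zeros, unless adding terms of lower order to $Q$ can turn the lines into a different curve with a rational point. The main work is to exclude all such curves.

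Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:rigid}, we give the rescaling argument and prove Theorem~\ref{thm:sing}. We study the configuration of lines in Section~\ref{sec:points} and prove Theorem~\ref{thm:main} in Section~\ref{sec:curves}. Theorem~\ref{thm:low} is proved in Section~\ref{sec:low}. Section~\ref{sec:examples} treats number fields, finite and $p$-adic fields, and $\mb{R}$.

\subsection{Related work}
The obstructions to bifurcation in~\cite{KW19,PW21} all come from identities like Equation~\ref{eq:conservation}. Local degrees and $\mb{A}^1$-Milnor numbers of small rank are studied in~\cite{QSW22,CHLW26}. Over $\mb{R}$, deformations of plane curve singularities with only real critical points go back to A'Campo~\cite{AC75} and Gusein-Zade~\cite{GZ74}; see~\cite{PC26} for recent work. Smoothability of a finite scheme, with no rationality condition on the resulting points, is unaffected by extending the base field~\cite{BJ17}.

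Two ingredients of our construction come from singularity theory. Adding a high power of a linear form to a singularity with one-dimensional critical locus is a device of Iomdin~\cite{Iom74}. That cones over general points can be non-smoothable is due to Pinkham~\cite{Pin74} and Greuel~\cite{Gre82}. Stevens~\cite{Ste25} studies these cones using the Gale transform (see also~\cite{EP00}) and gives examples with no deformations of negative weight. Proposition~\ref{prop:gale} is a statement of this kind. Those results concern flat deformations, in which all equations of the cone persist. We retain only $n$ of its roughly $n^2/2$ quadrics, so we must also exclude curves that are not flat deformations of the cone.

\section{Notation and conventions}\label{sec:notation}
We fix an algebraic closure $\kb$ of $k$ and write $V=\kb^n$. The affine zero scheme of a polynomial system $G$ is denoted $Z(G)$.

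\subsection{Deformations}
For $f\in k[[x_1,\ldots,x_n]]^n$ with $f(0)=0$, let $\mu(f)=\dim_kk[[x]]/(f)$. Let $R$ be a complete discrete valuation ring with maximal ideal $\mathfrak m$, residue field $k$, and fraction field $E$. A \emph{deformation} of $f$ is any $F\in R[[x]]^n$ that reduces to $f$. We write $|\cdot|$ for the absolute value on $\bar E$ and for the maximum norm on vectors and matrices.

A \emph{zero} of $F$ is a point $z\in\bar E^n$ with $|z|<1$ and $F(z)=0$. It is \emph{rational} if $z\in E^n$. We let $\kappa(z)$ be the residue field of $E(z)$. Unless stated otherwise, zeros are counted without multiplicity. A deformation of a function $\Phi$ is a lift of $\Phi$ to $R[[x]]$, and its critical points are the zeros of its gradient. The Milnor number of $\Phi$ is $\mu(\nabla\Phi)$.

\subsection{Quadrics}
Let $Q$ be an $n$-tuple of quadratic forms in $n$ variables over $k$. Put
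\[B(u,v)=Q(u+v)-Q(u)-Q(v),\]
so that $B(p,\cdot)$ is the differential of $Q$ at $p$. Let $K/k$ be separable of degree $r\geq2$. We say that $Q$ is \emph{based at} $K$ if the subscheme $P\subset\mb{P}^{n-1}_k$ defined by $Q$ is isomorphic to $\Spec K$. In that case, we represent the geometric points of $P$ by vectors $p_1,\ldots,p_r\in V$ that are permuted by $\Aut(\kb/k)$.

Since $P$ is geometrically reduced, the kernel of $B(p_j,\cdot)$ is $\kb p_j$. Thus $B(p_j,V)$ is a hyperplane. Since $r\geq2$, it also follows that $b\mapsto B(b,\cdot)$ is injective.

We will consider systems $G=Q+L+c$ with $L$ linear and $c$ constant. Such a system is \emph{trivial} if $G(x)=Q(x-b)$ for some $b\in V$.

\section{Rigid quadrics}\label{sec:rigid}
Throughout this section, $Q$ is based at $K$. We first produce intersections of large multiplicity.

\begin{lem}\label{lem:isolated}
Let $h$ be an $n$-tuple of forms of degree $D\geq3$ such that $h(p_j)\notin B(p_j,V)$ for all $j$. Then $D\leq\mu(Q+h)<\infty$.
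\end{lem}
\begin{proof}
On the line $\kb p_1$, the system $Q+h$ vanishes to order $D$. This gives the lower bound.

If $\mu(Q+h)=\infty$, then $Q+h$ vanishes on a non-zero arc $x\in\tau V[[\tau]]$. The leading coefficient of $x$ is a multiple of some $p_j$. Choose a complement $W$ of $\kb p_j$ and write $x=s(p_j+y)$, where $0\neq s\in\tau\kb[[\tau]]$ and $y\in\tau W[[\tau]]$. Then
\[B(p_j,y)+s^{D-2}h(p_j)=-Q(y)-s^{D-2}\bigl(h(p_j+y)-h(p_j)\bigr).\]
The map $B(p_j,\cdot)$ is injective on $W$ and its image does not contain $h(p_j)$. Hence the left side has order $\min(\ord y,\ord s^{D-2})$. The right side has larger order, which is a contradiction.
\end{proof}

Next, we describe the curves that can survive the addition of lower order terms.

\begin{lem}\label{lem:branches}
Let $G=Q+L+c$ be defined over $\kb$. Every positive-dimensional irreducible component of $Z(G)$ is a curve. Its closure meets the hyperplane at infinity transversely, at smooth points, in a non-empty subset of $P$. Distinct components give disjoint subsets.

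If $p_j$ lies on such a curve, then in a suitable local parameter $\tau$ we have
\begin{equation}\label{eq:branch}
x=p_j\tau^{-1}+v_j+w_j\tau+\cdots,\qquad Lp_j+B(p_j,v_j)=0.
\end{equation}
If moreover $L=0$, then $c\in B(p_j,V)$.
\end{lem}
\begin{proof}
Homogenizing $G$ gives a scheme $X\subset\mb{P}^n$ with $X\cap\{x_0=0\}=P$. Thus $\dim X\leq1$, and every curve in $X$ meets $P$. The maximal ideal of $\mc{O}_{X,p_j}$ is generated by a local equation of $\{x_0=0\}$. If $p_j$ lies on a curve in $X$, this ring is therefore a discrete valuation ring. This proves the first assertions and gives the expansion of $x$.

The relation in Equation~\ref{eq:branch} is the coefficient of $\tau^{-1}$ in $G(x)=0$. If $L=0$, it gives $v_j\in\kb p_j$, and the constant coefficient then reads $B(p_j,w_j)+c=0$.
\end{proof}

\begin{defn}
We call $Q$ \emph{rigid} if the following conditions hold.
\begin{enumerate}[(R1)]
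\item For each non-zero $c\in k^n$, the scheme $Z(Q+c)$ is finite.
\item For each non-trivial $G=Q+L+c$ over $k$, every closed point $o\in Z(G)$ for which $k(o)\otimes_kK$ is a field is isolated in $Z(G)$.
\end{enumerate}
We call $Q$ \emph{symmetrically rigid} if (R1) holds, and (R2) holds whenever the matrix $L$ is symmetric.
\end{defn}

\begin{prop}\label{prop:rescale}
Let $F$ be a deformation of $Q+(\text{terms of order at least }3)$. Assume that $Q$ is rigid, or that $Q$ is symmetrically rigid and $F$ is a gradient. Then at most $2^n$ zeros of $F$ avoid $K$.
\end{prop}
\begin{proof}
We begin by choosing a center. Let $\lambda$ be a linear left inverse of $b\mapsto B(b,\cdot)$, and lift $\lambda$ to $R$. The power series $b\mapsto\lambda(dF_b)$ reduces to $b+(\text{higher terms})$. By Hensel's Lemma, it has a zero $b$ with coordinates in $\mathfrak m$. Translating by $b$ changes neither the reduction of $F$ nor the fields $\kappa(z)$. We may thus assume that
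\[F=c_0+L_0+(\text{terms of order at least }2),\qquad\lambda(L_0)=0.\]
Put $\rho=\max(|L_0|,|c_0|^{1/2})<1$.

Let $z$ be a zero with $|z|>\rho$, and let $\zeta$ be a coordinate of $z$ with $|\zeta|=|z|$. Reducing $\zeta^{-2}F(z)=0$ shows that the reduction of $z/\zeta$ is a $\kappa(z)$-point of $P$. Then $\kappa(z)\otimes_kK$ is not a field. So all zeros that avoid $K$ satisfy $|z|\leq\rho$. If $\rho=0$, there is at most one of them.

Assume that $\rho>0$. If $|L_0|=\rho$, let $\theta$ be an entry of $L_0$ with $|\theta|=\rho$. Otherwise, let $\theta$ be a square root of an entry of $c_0$ of absolute value $\rho^2$. The series $\tilde F(y)=\theta^{-2}F(\theta y)$ has integral coefficients tending to zero. Its reduction is a system $G=Q+L+c$ over $k$ with $(L,c)\neq(0,0)$ and $\lambda(L)=0$. Since $Q(x-b)$ has linear part $-B(b,\cdot)$, the system $G$ is non-trivial. If $F$ is a gradient, then $L$ is symmetric.

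Let $z$ be a zero that avoids $K$, and let $\bar y$ be the reduction of $y=z/\theta$. If $|L_0|=\rho$, then $\theta\in E$, so $\bar y$ is defined over $\kappa(z)$ and is isolated in $Z(G)$ by (R2). Otherwise $L=0$, and $\bar y$ is isolated by (R1).

Let $m$ be the multiplicity of $G$ at $\bar y$. Consider finitely many such points $y$ with the same reduction $\bar y$, and let $R'$ be the valuation ring of a finite extension containing these points and $\theta$. Fix one of them. The algebra $R'[[w]]/(\tilde F(y+w))$ has reduction of dimension $m$, so by completeness it is generated by $m$ elements as an $R'$-module. There are therefore at most $m$ such points. Finally, the multiplicities of the isolated zeros of $n$ quadrics in $\mb{A}^n$ sum to at most $2^n$ by the refined form of B\'ezout's Theorem~\cite[Section 12.3]{Ful98}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
Over $\kb$, take the three embeddings of $K$ as coordinates. Then $N=xyz$, and $Q=\nabla N=(yz,xz,xy)$ is based at $K$. The $p_j$ are the coordinate vectors, and $B(p_j,V)$ is the hyperplane on which the $j$-th coordinate vanishes. The linear form $\ell$ is defined over $k$, so $\ell(p_j)\neq0$ for all $j$. Thus $h=\nabla\ell^D$ satisfies the hypothesis of Lemma~\ref{lem:isolated}.

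By Proposition~\ref{prop:rescale}, it remains to show that $Q$ is symmetrically rigid. Suppose that $G=Q+L+c$ is defined over $k$, that $L$ is symmetric, and that $Z(G)$ is infinite. By Galois conjugation, every $p_j$ lies on a curve in $Z(G)$. Equation~\ref{eq:branch} shows that $L$ has zero diagonal. The symmetric matrices with zero diagonal are exactly the matrices $B(b,\cdot)$, so a translation brings $G$ to the form $Q+c'$. Lemma~\ref{lem:branches} now gives $c'\in\bigcap_jB(p_j,V)=0$. Hence $G$ is trivial, which proves both (R1) and (R2).
\end{proof}

\section{Conjugate points in general position}\label{sec:points}
In this section and the next, $k$, $K$, $r$, and $n$ are as in Theorem~\ref{thm:main}. We first choose $P$ and then the quadrics through it.

\subsection{The Gale transform}
If $p_1,\ldots,p_r$ span $V$, their space of relations
\[\Gamma=\Bigl\{\gamma\in\kb^r:\sum_j\gamma_jp_j=0\Bigr\}\]
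has dimension 5. The coordinate functions $\beta_j(\gamma)=\gamma_j$ are vectors of $\Gamma^*$, called the \emph{Gale transform} of the $p_j$.

\begin{lem}\label{lem:general}
There is a vector in $K^n$ whose conjugates $p_1,\ldots,p_r$ satisfy the following conditions.
\begin{enumerate}[(G1)]
\item Any $n$ of the $p_j$ are independent. Equivalently, they span $V$ and any five of the $\beta_j$ are independent.
\item No non-zero form of degree at most $4$ on $\Gamma^*$ vanishes at every $\beta_j$.
\item No line in $\mb{P}(\Gamma^*)=\mb{P}^4$ meets the four secant lines determined by four disjoint pairs of the $\beta_j$.
\end{enumerate}
\end{lem}
\begin{proof}
These conditions define an open subset of $V^r$. Any $r$ vectors spanning a five-dimensional space arise as a Gale transform, so to see that this subset is non-empty we may choose the $\beta_j$ to be general. Then (G1) holds, and (G2) holds because the space of quartics in five variables has dimension $70\leq r$.

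For (G3), lines in $\mb{P}^4$ form a six-dimensional family, and those meeting a given line form a four-dimensional family. Quadruples of lines with a common transversal thus have dimension at most $6+4\cdot4<24$.

Finally, the embeddings of $K$ identify $K^n\otimes_k\kb$ with $V^r$. As $k$ is infinite, $K^n$ is Zariski dense in this space.
\end{proof}

We fix such a vector, and let $P\cong\Spec K$ be the corresponding closed point of $\mb{P}^{n-1}_k$.

\subsection{Quadrics through the points}
The following fact is classical. We include a proof valid in any characteristic.

\begin{lem}\label{lem:quadrics}
Let $d\geq10$, and let $\Sigma$ be a set of $d+6$ points in linearly general position in $\mb{P}^d_{\kb}$. The quadrics through $\Sigma$ have no other common zero. Their differentials at $p\in\Sigma$ give all linear forms vanishing at $p$.
\end{lem}
\begin{proof}
Let $x\notin\Sigma$. It suffices to find six points $A\subset\Sigma$ such that $x$ lies neither in the span of $A$ nor in the hyperplane spanned by $\Sigma\setminus A$. A product of two linear forms then vanishes on $\Sigma$ but not at $x$. If $x$ lies in the span of no six points of $\Sigma$, take for $\Sigma\setminus A$ any $d$ points whose span misses $x$. Otherwise, $x$ lies in the span of a minimal set $A'\subset\Sigma$ with $2\leq|A'|\leq6$. Then take for $A$ one point of $A'$ and five points outside $A'$.

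Now let $p\in\Sigma$, and let $A$ consist of $p$ and five other points. Multiplying the equation of the span of $\Sigma\setminus A$ by linear forms vanishing on $A$, we obtain all such linear forms as differentials at $p$. Two choices of $A$ that share only $p$ have spans meeting only in $p$. Together they give all linear forms vanishing at $p$.
\end{proof}

Let $\mc{Q}$ be the affine space over $k$ of $n$-tuples of quadrics vanishing on $P$.

\begin{lem}\label{lem:based}
A general $Q\in\mc{Q}$ defines the scheme $P$ and satisfies $\bigcap_jB(p_j,V)=0$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:quadrics}, each point of $\mb{P}^{n-1}\setminus P$ imposes $n$ conditions on $\mc{Q}$. A general $Q$ therefore has no zero outside $P$. The same lemma shows that each $B(p_j,\cdot)$ has rank $n-1$ for general $Q$, so $Q$ defines $P$ as a scheme.

The condition that $B(p_1,V),\ldots,B(p_n,V)$ be hyperplanes with zero intersection is open, so it suffices to give one example. Let $x_1,\ldots,x_n$ be the basis dual to $p_1,\ldots,p_n$. For $i\leq n$, let $Q_i$ be a general quadric through $P$ that is singular at $p_i$. Applying Lemma~\ref{lem:quadrics} to the projection from $p_i$, we see that for $j\neq i$ the differential of $Q_i$ at $p_j$ can be any linear form vanishing at $p_i$ and $p_j$.

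Fix $j\leq n$. We can make these differentials equal to $x_{\sigma(i)}$, where $\sigma$ is a permutation of $\{1,\ldots,n\}\setminus\{j\}$ without fixed points. Hence they are independent for a general choice of the $Q_i$. It follows that $B(p_j,V)$ is the $j$-th coordinate hyperplane for every $j\leq n$.
\end{proof}

\subsection{Concurrent asymptotes}
In Equation~\ref{eq:branch}, the class of $v_j$ modulo $p_j$ does not depend on $\tau$. It records the asymptote of the curve at $p_j$. Put
\[S=\Sym^2V/\langle p_1^2,\ldots,p_r^2\rangle.\]
To any $v=(v_j)\in\prod_jV/\kb p_j$, we associate the linear map
\[T_v:\Gamma\to S,\qquad T_v(\gamma)=\sum_j\gamma_j\,p_jv_j.\]
Since $\Char k\neq2$, the assignment $Q\mapsto B$ identifies $\mc{Q}_{\kb}$ with $\Hom(S,\kb^n)$. If Equation~\ref{eq:branch} holds for every $j$, then eliminating $L$ gives
\begin{equation}\label{eq:BT}
B\circ T_v=0.
\end{equation}
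For fixed $v$, this is a system of $n\cdot\rank T_v$ independent linear conditions on $Q$. The next result handles the case in which this rank is small.

\begin{prop}\label{prop:gale}
Suppose that $\rank T_v\leq2$, and that the restrictions of the $\beta_j$ to $\ker T_v$ are pairwise linearly independent. Then there is a vector $v_0\in V$ with $v_j\equiv v_0\pmod{p_j}$ for all $j$.
\end{prop}
\begin{proof}
Choose a general three-dimensional subspace $\Gamma'\subseteq\ker T_v$. Let $U=(\Gamma')^*$, and let $\pi:\Gamma^*\to U$ be the restriction map. The vectors $b_j=\pi\beta_j$ are pairwise independent. Lift the $v_j$ to $V$, and write $v_j=\sum_lM_{jl}p_l$.

Let $e_1,\ldots,e_r$ be the standard basis of $\kb^r$. The kernel of $\Sym^2\kb^r\to\Sym^2V$ is $\Gamma\cdot\kb^r$. Since $T_v$ vanishes on $\Gamma'$, there are linear maps $\xi_l:\Gamma'\to\Gamma$ such that
\[\sum_{j,l}\gamma_jM_{jl}e_je_l\equiv\sum_l\xi_l(\gamma)e_l\pmod{e_1^2,\ldots,e_r^2}\qquad(\gamma\in\Gamma').\]
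Let $\Xi_l:\Gamma^*\to U$ be the transpose of $\xi_l$. Comparing coefficients of $e_je_l$ gives
\begin{equation}\label{eq:star}
M_{jl}b_j+M_{lj}b_l=\Xi_l\beta_j+\Xi_j\beta_l\qquad(j\neq l).
\end{equation}
We will modify the $\Xi_l$ until the $M_{jl}$ can be read off from this equation.

Write $[\cdot,\cdot,\cdot]$ for a volume form on $U$, and define quadratic forms on $\Gamma^*$ by
\[\Psi_l(\beta)=[\pi\beta,b_l,\Xi_l\beta].\]
Applying $[b_j,b_l,\cdot]$ to Equation~\ref{eq:star} gives $\Psi_l(\beta_j)=\Psi_j(\beta_l)$. By (G2), there are quadratic forms $N_j$ such that $\Psi=\sum_j\Psi(\beta_j)N_j$ for every quadratic form $\Psi$ on $\Gamma^*$. The biquadratic form
\[\Theta(\alpha,\beta)=\sum_j\Psi_j(\alpha)N_j(\beta)\]
then satisfies $\Theta(\beta_l,\beta)=\Psi_l(\beta)$. It is symmetric on all pairs $(\beta_l,\beta_j)$, so it is symmetric by (G2).

For $\eta\in\ker\pi$ and $s\in\kb$, we have $\Theta(\beta_l,s\beta_l+\eta)=\Psi_l(s\beta_l+\eta)=0$. The coefficients of $1,s,s^2$ in $\Theta(\alpha,s\alpha+\eta)$ are forms in $\alpha$ of degrees $2,3,4$. By (G2), they vanish identically. Hence $\Theta$ vanishes on the variety $\{\pi\alpha\wedge\pi\beta=0\}$. The $2\times2$ minors of a generic $2\times3$ matrix generate a prime ideal, so
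\[\Theta(\alpha,\beta)=[\pi\beta,\pi\alpha,\Xi(\alpha,\beta)]\]
for some bilinear map $\Xi:\Gamma^*\times\Gamma^*\to U$. Since $\Theta$ is symmetric, the same formula holds with $-\Xi(\beta,\alpha)$ in place of $\Xi(\alpha,\beta)$. Averaging, we may assume that $\Xi$ is skew-symmetric.

Replace $\Xi_l$ by $\Xi_l-\Xi(\beta_l,\cdot)$. This preserves Equation~\ref{eq:star}, and now $[\pi\beta,b_l,\Xi_l\beta]=0$ for all $\beta$. In coordinates on the plane $U/\kb b_l$, write $\pi=(u_1,u_2)$ and $\Xi_l=(a_1,a_2)$. The linear forms $u_1,u_2$ are independent and $u_1a_2=u_2a_1$, so $(a_1,a_2)$ is a scalar multiple of $(u_1,u_2)$. Thus
\[\Xi_l\beta=m_l\,\pi\beta+\beta(\nu_l)\,b_l\]
for some $m_l\in\kb$ and $\nu_l\in\Gamma$. Substitute this into Equation~\ref{eq:star}. Since $b_j$ and $b_l$ are independent, we get $M_{jl}=m_l+\beta_l(\nu_j)$ for $l\neq j$. Finally, $\sum_l\beta_l(\nu_j)p_l=0$ because $\nu_j\in\Gamma$. Hence $v_j\equiv\sum_lm_lp_l\pmod{p_j}$.
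\end{proof}

\section{Curves on the quadrics}\label{sec:curves}
The space of all $v$ has dimension $r(n-1)$, while Equation~\ref{eq:BT} imposes at most $5n$ conditions. Rigidity therefore does not follow from this equation alone. The additional input is that the asymptotes of actual curves form a much smaller family.

\begin{prop}\label{prop:family}
There is a closed subset $\mc{V}\subset\prod_jV/\kb p_j$ of dimension at most $2r+13$, depending only on $P$, with the following property. Let $Q$ define $P$, and let $G=Q+L$ over $\kb$. Suppose that every $p_j$ lies on an irreducible curve in $Z(G)$ through the origin, and that these curves all have the same degree. Then the tuple $v$ of Equation~\ref{eq:branch} belongs to $\mc{V}$.
\end{prop}
\begin{proof}
Let $C_1,\ldots,C_m$ be the normalizations of the projective closures of these curves, and let $g_i$ be the genus of $C_i$. By Lemma~\ref{lem:branches}, each curve has degree $e=r/m$, and their points at infinity partition $P$ into sets of size $e$. By (G1), the divisor at infinity $D_i$ on $C_i$ satisfies
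\[h^0(C_i,D_i)\geq\min(e,n)+1.\]
If $m\geq2$, then $e\leq n$ and $h^0(D_i)\geq\deg D_i+1$, so $g_i=0$. If $m=1$, then $h^0(D_1)\geq n+1>r/2+1$. In this case $D_1$ is non-special by Clifford's Theorem, and Riemann--Roch gives $g_1\leq r-n=5$. In either case, $\sum_ig_i\leq5$.

For each $i$, record the curve $C_i$, a point $o_i$ above the origin, the $e$ labeled points of $D_i$, and the cotangent vector $d\tau$ from Equation~\ref{eq:branch} at each of them. These data vary in a family of finite type and of dimension $3g_i-3+(e+1)+e$. They determine the map $x:C_i\setminus D_i\to V$. Indeed, they prescribe its polar parts $p_j\tau^{-1}$, so the difference of two such maps is constant and vanishes at $o_i$.

The existence of a map with these polar parts is a constructible condition on the data, and on this locus $v$ is a constructible function of the data. There are finitely many choices of partition and genera. The resulting tuples $v$ therefore lie in a constructible set of dimension at most
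\[\sum_i(3g_i-2+2e)\leq15-2+2r.\]
Let $\mc{V}$ be its closure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the pairs $(v,Q)\in\mc{V}\times\mc{Q}_{\kb}$ with $\rank T_v\geq3$ and $B\circ T_v=0$. They form a set of dimension at most
\[(2r+13)+\dim\mc{Q}-3n=\dim\mc{Q}-(n-23)<\dim\mc{Q}.\]
Since $k$ is infinite, we can choose $Q\in\mc{Q}(k)$ that occurs in no such pair and satisfies the conclusion of Lemma~\ref{lem:based}. We claim that $Q$ is rigid.

Let $c\in k^n$, and suppose that $Z(Q+c)$ is infinite. By Galois conjugation, each $p_j$ lies on a curve in $Z(Q+c)$. Lemma~\ref{lem:branches} gives $c\in\bigcap_jB(p_j,V)=0$. This proves (R1).

For (R2), let $o$ be a non-isolated closed point of $Z(G)$ whose residue field $k'\subset\kb$ is such that $k'\otimes_kK$ is a field. We must show that $G$ is trivial. After a translation over $k'$, we have $o=0$ and $G=Q+L$. The group $\Aut(\kb/k')$ acts transitively on the $p_j$ and permutes the irreducible curves of $Z(G)_{\kb}$ through $0$. These curves therefore pass through all the $p_j$, and they are conjugate to each other. Proposition~\ref{prop:family} gives $v\in\mc{V}$. By Equation~\ref{eq:BT} and the choice of $Q$, we have $\rank T_v\leq2$.

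We next check the other hypothesis of Proposition~\ref{prop:gale}. Equation~\ref{eq:branch} determines $v$ from $L$, so $v$ is equivariant under $\Aut(\kb/k')$. Thus this group, acting semilinearly on $\kb^r$, preserves $\ker T_v$ and transitively permutes the restrictions $\beta_j'$ of the $\beta_j$ to $\ker T_v$. The $\beta_j'$ span the dual of $\ker T_v$, so none is zero. Moreover, their proportionality classes all have the same size.

If this size were at least 2, there would be four disjoint pairs of indices with proportional $\beta'_j$. The four corresponding secant lines would all meet $\mb{P}((\ker T_v)^\perp)$. This linear space has dimension at most 1, contradicting (G3). Hence the $\beta_j'$ are pairwise independent.

Proposition~\ref{prop:gale} now gives $v_0$ with $Lp_j=-B(p_j,v_0)$ for all $j$. Thus $L=-B(v_0,\cdot)$, and $G(x+v_0)=Q(x)+c'$ for some constant $c'$. Every $p_j$ still lies on a curve in the zero locus, so $c'=0$ by Lemmas~\ref{lem:branches} and~\ref{lem:based}. Hence $G$ is trivial, and $Q$ is rigid.

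Part (b) follows from Proposition~\ref{prop:rescale}. For part (a), choose a non-zero linear form $\ell$ over $k$ and a vector $u\in k^n$ outside the hyperplanes $B(p_j,V)$. The $p_j$ are conjugate and span $V$, so $\ell(p_j)\neq0$ for all $j$. Now apply Lemma~\ref{lem:isolated} to $h=\ell^Du$.
\end{proof}

\section{Low dimensions}\label{sec:low}
In low dimensions, a curve in the zero locus can always be deformed so as to acquire a smooth rational point. We first show that high order contact with a smooth branch yields many rational zeros.

\begin{lem}\label{lem:arc}
Let $F\in k[[t]][[x]]^n$. Suppose that $\gamma\in k((t))[s]^n$ satisfies $\gamma(0)=0$, $\gamma_1(s)=s$, and $F(\gamma(s))\equiv0\pmod{s^M}$. Then there is an $n$-tuple $\varrho$ of polynomials of degree less than $M$, divisible by any prescribed power of $t$, such that $F-\varrho(x_1)$ has $M$ distinct rational zeros on the image of $\gamma$.
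\end{lem}
\begin{proof}
Choose $a\geq 1$ such that $\gamma(t^au)$ has coefficients in $tk[[t]]$. Then $F(\gamma(t^au))$ lies in $u^Mk[[t,u]]^n$. For $b\geq1$, let $\varrho_0(u)$ be its Weierstrass remainder on division by $\prod_{i=1}^M(u-t^{b+i})$. This polynomial is congruent to $u^M$ modulo $t^b$, so $\varrho_0$ is divisible by $t^b$. For $b$ large, $\varrho(x_1)=\varrho_0(t^{-a}x_1)$ has the required divisibility. The points $\gamma(t^{a+b+i})$ are the desired zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Suppose that there are counterexamples $f^{(i)}$ in a fixed number of variables with $\mu(f^{(i)})\to\infty$. Let $k^*$ be the ultrapower of $k$ for a non-principal ultrafilter. Taking coefficients gives $f^*\in k^*[[x]]^n$. We have $\mu(f^*)=\infty$. Otherwise, an inclusion $(x)^a\subseteq(f^*)+(x)^{a+1}$ would hold for $f^*$, hence for almost all $f^{(i)}$, and Nakayama's Lemma would bound their multiplicities. Thus $(f^*)$ lies in a prime $\mathfrak p$ of dimension one.

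We construct $F^*\in k^*[[x]][t]^n$, equal to $f^*$ at $t=0$, that vanishes over $k^*(t)$ on a smooth formal curve through the origin. If $n=1$, take $F^*=0$. If $n=2$, then $\mathfrak p=(g)$ and $f^*=gu$, and we take $F^*=(g+tx_2)u$.

If $n=3$, the Hilbert--Burch Theorem~\cite[Theorem 20.15]{Eis95} says that $\mathfrak p$ is generated by the maximal minors of an $m\times(m+1)$ matrix $A$ with entries in $(x)$. Write $f^*$ in terms of these minors, and define $F^*$ by replacing $A$ with
\[A+t\begin{pmatrix}I_{m-1}&0&0\\0&x_2&x_3\end{pmatrix}.\]
Over $k^*(t)[[x]]$, the upper left block is invertible. The ideal of minors is thus generated by the two entries of its Schur complement. Their linear parts are $tx_2+\ell$ and $tx_3+\ell'$, where $\ell,\ell'$ do not involve $t$. These are independent, so the minors define a smooth curve.

After permuting coordinates, we may parameterize the curve by $x_1$. Truncation gives $\gamma$ over $k^*(t)$ with $F^*(\gamma(s))\equiv0\pmod{s^M}$. This relation involves only $\gamma$ and $F^*$ modulo $(x)^M$, and so only finitely many elements of $k^*$. It therefore specializes to $k$ for almost all $i$. Restoring the terms of $f^{(i)}$ of order at least $M$, we obtain a deformation of $f^{(i)}$ to which Lemma~\ref{lem:arc} applies. This is a contradiction.

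For functions of two variables in characteristic 0, the same argument gives $\Phi^*$ with a non-isolated critical point, and we may assume $\Phi^*(0)=0$. Such a series is non-reduced, so $\Phi^*=g^2u$ with $g(0)=0$. The gradient of $(g+tx_2)^2u$ vanishes on a smooth curve. As above, we obtain a deformation $\tilde\Phi$ of one of the counterexamples such that Lemma~\ref{lem:arc} applies to $\nabla\tilde\Phi$. Let $H$ be the polynomial with $H(0)=0$ and $H'=\varrho_1-\gamma_2\varrho_2'$. Along $\gamma$, the gradient of $H(x_1)+x_2\varrho_2(x_1)$ equals $\varrho(x_1)$. If $\varrho$ is sufficiently divisible by $t$, subtracting this function from $\tilde\Phi$ gives a deformation with $M$ rational critical points.
\end{proof}

\section{Consequences over particular fields}\label{sec:examples}

\subsection{Number fields}
A number field has extensions of every degree, so Corollary~\ref{cor:main} holds with $n=65$. We can also exclude zeros of small degree.

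\begin{cor}
Let $k$ be a number field, and let $r\geq71$ be prime. There are isolated intersections at the origin of $\mb{A}^{r-5}_k$ of arbitrarily large multiplicity with the following property. In every deformation over $k[[t]]$, all but at most $2^{r-5}$ zeros have degree over $k((t))$ divisible by $r$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main} to an extension $K$ of degree $r$. If the degree of a zero $z$ is prime to $r$, then so is $[\kappa(z):k]$. Hence $z$ avoids $K$.
\end{proof}

\begin{ex}\label{ex:cubic}
Taking $K=\mb{Q}(\sqrt[3]2)$ in Theorem~\ref{thm:sing} gives the functions
\[\Phi_D=x^3+2y^3+4z^3-6xyz+x^D,\qquad D\geq4.\]
Their Milnor numbers tend to infinity, but none of them bifurcates over $\mb{Q}((t))$ into more than $8$ rational nodes.
\end{ex}

\subsection{Finite and $p$-adic fields}
Theorem~\ref{thm:sing} applies to every finite field, and the deformation may have mixed characteristic. For instance, $2$ is not a cube modulo $7$. If $7\nmid D$, then every polynomial over $\mb{Z}_7$ congruent to $\Phi_D$ modulo $7$ has at most $8$ critical points in $(7\mb{Z}_7)^3$. For arbitrary systems, we have the following.

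\begin{cor}
For every sufficiently large odd prime power $q$, there are isolated intersections at the origin of $\mb{A}^{65}_{\mb{F}_q}$ of arbitrarily large multiplicity whose deformations all have at most $2^{65}$ rational zeros. In particular, if $q=p$ is prime, every lift of such a system to $\mb{Z}_p$ has at most $2^{65}$ zeros in $(p\mb{Z}_p)^{65}$.
\end{cor}
\begin{proof}
To bound rational zeros, the proof of Proposition~\ref{prop:rescale} uses (R2) only for $k$-rational points $o$. Consider the statement that there exist $Q$, $\ell$, and $u$ in $65$ variables such that $Q$ is based at an extension of degree $70$, satisfies (R1) and this case of (R2), and has $\ell(p_j)\neq0$ and $u\notin B(p_j,V)$ for all $j$. All degrees here are bounded. By elimination of quantifiers over $\kb$, this is a first-order statement about $k$.

If the statement failed for infinitely many odd $q$, it would fail for a non-principal ultraproduct of these fields. Such an ultraproduct is infinite, has characteristic not 2, and has a separable extension of degree $70$. This contradicts the construction in Section~\ref{sec:curves}.
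\end{proof}

\subsection{The real numbers}
Our method cannot apply over $\mb{R}$. If $Q$ is based at $\mb{C}$, then its two base points span a real plane. On this plane, $Q=q\cdot u$ for a positive definite form $q$ and a non-zero vector $u$. The system $Q-u$ vanishes on the ellipse $\{q=1\}$, so (R1) fails. We do not know whether other leading terms give the conclusion of Corollary~\ref{cor:main} over $\mb{R}$.

\end{document}
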